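\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\n}{\nabla}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\tL}{\widetilde L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\bZ}{\mathbf Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
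\newtheorem{rmq}[thm]{Remark}

\begin{document}
\title[Viscous systems in the $L^p$ framework beyond $p=4$]{Viscous systems of conservation laws in the $L^p$ framework: global existence beyond $p=4$ and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small global solutions of partially diffusive symmetric hyperbolic systems in $\R^d$, for data whose high frequencies lie only in Besov spaces built on $L^p$. Adogbo obtained such solutions for $p\le\min(4,\frac{2d}{d-2})$, $p<2d$. Under weaker structural assumptions we reach $p<\frac{8d}{d+2}$ if $d\ge3$, and $p<8$ for systems in conservation form. If $d\ge3$ and each characteristic is either flat or curved as in gas dynamics, the ranges become $p<\frac{8d}{d+1}$ and $p<\frac{8d}{d-1}$. We show by a counterexample that these last two exponents are optimal for the global Lipschitz estimate. For the three-dimensional Navier--Stokes--Fourier system, $p\le4$ is thus replaced by $p<6$, and by $p<12$ in conserved variables. For barotropic flows with critical regularity, we improve the range $p<\min(2d,\frac{6d}{d-1})$ of Chen and Guo to $p<\min(2d,\frac{8d}{d-1})$.
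\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$. This paper deals with the Cauchy problem in $\R^d$ for
\begin{equation}\tag{\textbf E}\label{E}
S^0(U)\pt U+\sum_\alpha S^\alpha(U)\partial_\alpha U-\sum_{\alpha,\beta}\partial_\alpha\bigl(Y^{\alpha\beta}(U)\partial_\beta U\bigr)=f(U,\n U),
\end{equation}
where $U=(U^1,U^2)\in\R^{n_1}\times\R^{n_2}$ is close to a constant state $\overline U$. The coefficients are smooth and real, and we assume the following.
\begin{itemize}
\item[(\textbf{A1})] The $S^\alpha$ are symmetric, and $S^0=\diag(S^0_{11},S^0_{22})$ is symmetric positive definite.
\item[(\textbf{A2})] $Y^{\alpha\beta}=\diag(0,Y_{22}^{\alpha\beta})$, and $\sum Y_{22}^{\alpha\beta}(\overline U)\xi_\alpha\xi_\beta$ is symmetric positive definite for $\xi\ne0$.
\item[(\textbf{A3})] $f=(0,f^2)$, where $f^2$ is a quadratic form in $\n U$ with coefficients depending on $U$.
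\end{itemize}
The basic examples are the Navier--Stokes--Fourier system and its barotropic version
\begin{equation}\label{NS}
\pt\rho+\dv(\rho u)=0,\qquad \pt(\rho u)+\dv(\rho u\otimes u)+\n P(\rho)=\cA u,
\end{equation}
where $\cA=\mu\Delta+(\nu-\mu)\n\dv$ with constants $\mu,\nu>0$, the reference state is $(1,0)$, and $P'(1)=1$.

Small global solutions of \eqref{E} in Sobolev spaces were constructed by Kawashima \cite{Kaw}, under what is now called the Shizuta--Kawashima condition (SK) \cite{SK}. Adogbo and Danchin \cite{ADglob} treated Besov spaces built on $L^2$. Adogbo \cite[Theorem 2.1]{Ad} then allowed the high frequencies of the data to lie in $\dot B^{d/p+1}_{p,1}\times\dot B^{d/p}_{p,1}$, with the low frequencies in $\dot B^{d/2-1}_{2,1}$. He needs three more hypotheses on the hyperbolic block, and
\begin{equation}\label{old}
2\le p\le\min\Bigl(4,\frac{2d}{d-2}\Bigr),\qquad p<2d.
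\end{equation}
Larger $p$ are allowed in \cite[Theorem 2.2]{Ad} only if the high frequencies are also small in a space built on $L^2$. The obstruction is that two high frequencies in $L^p$ generate low frequencies in $L^{p/2}$, whereas first order systems are in general well posed only in $L^2$ \cite{Br}.

For \eqref{NS} with data in the critical space $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$, the range \eqref{old} goes back to \cite{CD,CMZ,Ha}. It was first exceeded by Guo, Song and Yang \cite{GSY}, who reached $p<6$ for $d=3$ by placing the low frequencies of the density and of the momentum in $L^q$. They raised the question of the full range $p<2d$ in higher dimensions. Chen and Guo \cite{CG} obtained $p<\min(2d,\frac{6d}{d-1})$ from local smoothing estimates for the wave equation.

We prove global existence and uniqueness for \eqref{E} in the following ranges, displayed for $d\ge3$. Condition $(\mathbf D_2)$ is a curvature condition which holds for compressible fluids.
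\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
& any characteristics & under $(\mathbf D_2)$\\\hline
general systems & $p<8d/(d+2)$ & $p<8d/(d+1)$\\
conservation laws, in conserved variables & $p<8$ & $p<8d/(d-1)$
\end{tabular}
\end{center}
The solutions obey a global Lipschitz estimate, and we show that this estimate fails beyond both exponents of the right column. For \eqref{NS} the method also works at critical regularity. It gives the full range $p<2d$ for $d=5$, while for $d\ge6$ the Lipschitz estimate is false in part of that range.

The idea is the following. A wave of frequency $2^j\ll1$ is damped after a time $4^{-j}$, so it travels a distance $O(4^{-j})$. We measure it in $L^2$ on cubes of side $4^{-j}$, and sum over the cubes in $\ell^p$. In this norm, unlike in $L^q$, the linear flow causes no loss, and neither does multiplication by a bounded function. A loss occurs only when a source in $L^{p/2}$ is converted to this norm. Dispersion inside each cube makes up for almost half a derivative of it.

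Several ingredients are borrowed. The high frequencies are treated with the parabolic mode of \cite{ADglob,Ad}, which generalizes the effective velocity used in \cite{Ha}. The use of conserved variables for the low frequencies comes from \cite{HZ,GSY,CG}. Strichartz estimates were used to relax the low frequency assumptions for \eqref{NS} in \cite{FZZ}. Norms summed over cubes of frequency-dependent size are familiar for quasilinear Schr\"odinger equations \cite{MMT}.

\section{Hypotheses and main results}

\subsection{Reduction of the problem}
Let $V=U-\overline U$, $A^\alpha=(S^0)^{-1}S^\alpha$ and $M^{\alpha\beta}=(S^0)^{-1}Y^{\alpha\beta}$. Then \eqref{E} becomes
\begin{equation}\label{V}
\pt V+\sum_\alpha A^\alpha(V)\partial_\alpha V-\sum_{\alpha,\beta}\partial_\alpha\bigl(M^{\alpha\beta}(V)\partial_\beta V\bigr)=\mathsf q(V,\n V),
\end{equation}
where $\mathsf q$ has the form (\textbf{A3}). The linearized operator is $\pt+\cL$, where $\cL$ has symbol
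\[
\cL(\xi)=iA(\xi)+M(\xi),\qquad A(\xi)=\sum A^\alpha(0)\xi_\alpha,\qquad M(\xi)=\sum M^{\alpha\beta}(0)\xi_\alpha\xi_\beta .
\]

\subsection{Shizuta--Kawashima condition and hyperbolic block}
Condition (SK) says that for $\xi\ne0$ no eigenvector of $A(\xi)$ lies in $\ker M(\xi)$. By \cite{SK}, it implies
\begin{equation}\label{SK}
|e^{-t\cL(\xi)}|\le Ce^{-c\min(1,|\xi|^2)t},\qquad t\ge0.
\end{equation}
Set $B(\xi)=A_{12}(\xi)M_{22}(\xi)^{-1}A_{21}(\xi)$. Our last standing assumption is:
\begin{itemize}
\item[(\textbf{A4})] There is a fixed splitting $\R^{n_1}=\bigoplus_iE_i$ such that every $A^\alpha_{11}(V)$ acts as a scalar on each $E_i$, and every $B(\xi)$ leaves each $E_i$ invariant.
\end{itemize}
Hypotheses (H4)--(H6) of \cite{Ad} correspond to the case where the $E_i$ are lines and $B$ is constant. Assumption (\textbf{A4}) is automatic if the $A_{11}^\alpha$ are scalar, in particular if $n_1=1$.

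The matrix $B=(S^0_{11})^{-1}S_{12}Y_{22}^{-1}S_{21}$ is self-adjoint and nonnegative for the scalar product given by $S^0_{11}(\overline U)$. If $B(\xi)$ were singular, some nonzero $x\in E_i$ would satisfy $S_{21}(\xi)x=0$, and $(x,0)$ would contradict (SK). Since $B$ is homogeneous of degree $0$, we get
\begin{equation}\label{Bdecay}
|e^{-tB(\xi)}|\le Ce^{-ct}.
\end{equation}

\subsection{Two optional hypotheses}
Each of the following conditions enlarges the range of $p$.
\begin{itemize}
\item[(\textbf C)] There is a local diffeomorphism $\Phi(V)=(V^1,\Phi^2(V))$, with $\Phi(0)=0$, such that \eqref{V} multiplied by $\Phi'(V)$ reads $\pt\Phi(V)+\sum\partial_\alpha F^\alpha(V)=\sum\partial_\alpha(G^{\alpha\beta}(V)\partial_\beta V^2)$.
\item[$(\mathbf D_r)$] The eigenvalues of $A(\xi)$ have constant multiplicities for $\xi\neq0$. Each of them is either linear in $\xi$, or has a Hessian of rank at least $r$ at every $\xi\ne0$.
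\end{itemize}
Here $0\le r\le\min(2,d-1)$, and by convention $(\mathbf D_0)$ is the empty condition. When (\textbf C) is used, we normalize $\Phi'(0)=\mathrm{Id}$ and set $\kappa=0$. Otherwise we set $\Phi=\mathrm{Id}$ and $\kappa=1$. In both cases we write $Z=\Phi(V)$.

System \eqref{NS} satisfies (\textbf{A1})--(\textbf{A4}), (SK) and (\textbf C), with $S^0=\diag(P'(\rho)/\rho,\rho\,\mathrm{Id})$, $V=(a,u)$ and $Z=(a,m)$, where $a=\rho-1$ and $m=\rho u$. Its eigenvalues are $0$ and $\pm|\xi|$, so $(\mathbf D_r)$ holds with $r=\min(2,d-1)$.

\subsection{Notations and main results}
We use the homogeneous Littlewood--Paley operators $\Dj$, $\dot S_j$ of \cite{BCD}, and write $z_j=\Dj z$, $\sigma=d/p$ and $B^t=\dot B^t_{p,1}$. The norm of $\tL^\varrho B^t$ is $\sum_j2^{jt}\|z_j\|_{L^\varrho L^p}$, where the first exponent refers to time. An integer $J\ge0$, depending only on the system, is fixed in Proposition \ref{high}. We set $z^\ell=\dot S_Jz$ and $z^h=z-z^\ell$. A superscript $\ell$ or $h$ on a norm restricts the sum to $j\le J$ or $j>J$.

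Define
\[
p_*=\frac{16d}{2d+4\kappa-r},\qquad \theta=d\Bigl(\frac12-\frac2p\Bigr)_+ .
\]
We call $\gamma$ \emph{admissible} if $\gamma=0$ or $0<\gamma<\min\bigl(\frac r4,\frac d2(\frac12-\frac1p)\bigr)$, and if
\begin{equation}\label{beta}
\beta:=\min\Bigl(2\sigma,\ \frac d2+\gamma-2\theta\Bigr)>\kappa .
\end{equation}
Such a $\gamma$ exists when $d\ge2+\kappa$ and $2\le p<p_*$. Indeed, $\gamma=0$ works if $p\le4$. If $p>4$, we have $2\sigma>\kappa$, and the other inequality reads $\frac{4d}p-\frac d2+\gamma>\kappa$. For $\gamma=r/4$ this means $p<p_*$. For $\gamma=\frac d2(\frac12-\frac1p)$ it means $p<\frac{14d}{d+4\kappa}$, and this number is at least $p_*$ because $8\kappa+14r\le12d$. We set $s=\frac d2-1+\gamma$.

Let $R_j=4^{-j}$. Let $\sI_j$ be the standard partition of $\R_+$ into intervals of length $R_j$, and $\sQ_j$ that of $\R^d$ into cubes of side $R_j$. For functions $f(x)$, $u(t,x)$ and a space $E$ of functions of $x$, put
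\[
[f]_{j,E}=\Bigl(\sum_{Q\in\sQ_j}\|1_Qf\|_E^p\Bigr)^{1/p},\qquad
[u]_{j,L^\varrho E}=\sum_{I\in\sI_j}\Bigl(\sum_{Q\in\sQ_j}\|1_Qu\|_{L^\varrho(I;E)}^p\Bigr)^{1/p}.
\]
We use the Morrey norm $\|f\|_\cM=\sup_{\mathsf B}|\mathsf B|^{\frac1p-\frac12}\|f\|_{L^2(\mathsf B)}\le\|f\|_{L^p}$, where $\mathsf B$ runs over all balls. The low frequencies of the data and of the solution are measured by
\begin{align*}
\|f\|_{D_j}&=2^{js}[f]_{j,L^2}+2^{j(\sigma-1)}\|f\|_{L^p},& \|f\|_\cD&=\sum_{j\le J}\|f_j\|_{D_j},\\
\|u\|_{X_j}&=2^{js}[u]_{j,L^\infty L^2}+2^{j\sigma}[u]_{j,L^2\cM},& \cX(Z)&=\sum_{j\le J}\|Z_j\|_{X_j}.
\end{align*}
By the inequalities of H\"older and Bernstein, for $2\le q\le p$,
\begin{equation}\label{embed}
\|f\|_\cD\lesssim\|f\|^\ell_{\dot B^{s_q}_{q,1}},\qquad s_q=\min\Bigl(\frac dq-1,\ \frac{2d}q-\frac d2-1+\gamma\Bigr).
\end{equation}
Note that $s_2=\frac d2-1$. Finally, let
\begin{align*}
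\cH_{\sigma'}(V)&=\|V^1\|^h_{\tL^\infty B^{\sigma'}\cap L^1B^{\sigma'}}+\|V^2\|^h_{\tL^\infty B^{\sigma'-1}\cap L^1B^{\sigma'+1}},\\
\cY(V)&=\|V\|^\ell_{\tL^\infty B^\sigma\cap L^1B^{\sigma+2}}+\cH_{\sigma+1}(V).
\end{align*}

\begin{thm}\label{main}
Assume \textup{(\textbf{A1})--(\textbf{A4})}, \textup{(SK)} and $(\mathbf D_r)$. Let $d\ge2+\kappa$, $2\le p<p_*$, and let $\gamma$ be admissible. There are $c_0,C>0$ with the following property. If $Z_0\in B^\sigma$ and
\[
\cE_0:=\|Z_0\|_\cD+\|Z_0^1\|^h_{\dot B^{d/p+1}_{p,1}}+\|Z_0^2\|^h_{\dot B^{d/p}_{p,1}}\le c_0,
\]
then \eqref{V} has a global solution with data $V_0=\Phi^{-1}(Z_0)$, and $\cX(Z)+\cY(V)\le C\cE_0$. It is the only solution in $\mathcal C(\R_+;B^\sigma)$ such that, on bounded time intervals, $(V,\n V^1)\in\tL^\infty B^\sigma$ and $V^2\in L^1B^{\sigma+2}$. Moreover, for every $1$-Lipschitz curve $x:\R_+\to\R^d$,
\begin{equation}\label{lip}
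\int_0^\infty|\n V(t,x(t))|\,dt\le C\cE_0 .
\end{equation}
\end{thm}

\begin{rmq}
Take $d\ge3$, $\kappa=1$ and $r=0$. By \eqref{embed}, the hypotheses and the smallness condition of \cite[Theorem 2.1]{Ad} give a unique global solution for all $p<\frac{8d}{d+2}$. The low frequencies of the solution are measured by $\cX$ rather than in $\dot B^{d/2-1}_{2,1}$. Whenever $\gamma=0$, inequality \eqref{bern} below gives $Z^\ell\in\tL^\infty B^{\sigma-1}$ and $\n V\in L^1(\R_+;B^\sigma)\subset L^1(\R_+;L^\infty)$.
\end{rmq}

The second theorem shows that, for $r=2$, neither value of $p_*$ can be increased.

\begin{thm}\label{sharp}
Let $d\ge3$, $\kappa\in\{0,1\}$, $p>p_*=\frac{8d}{d-1+2\kappa}$ and $\vartheta>0$. There is a family of data $(a_0,u_0)\in\mathcal C_c^\infty$, indexed by $L\gg1$, which generate global smooth solutions of \eqref{NS} and satisfy, as $L\to\infty$,
\[
\mathcal N_L:=\|(a_0,u_0)\|^\ell_{\dot B^{d/2-1}_{2,1}}+\|(a_0,u_0)\|^h_{\dot B^{d/p+1}_{p,1}}\to0,\qquad
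\frac1{\mathcal N_L^{\vartheta}}\,\sup_x\int_0^\infty|\n a^\ell(t,x)|\,dt\to\infty .
\]
If $\kappa=0$, then $a_0=0$, so that $Z_0=V_0$.
\end{thm}

Since $a^\ell$ is the convolution of $a$ with an integrable function, \eqref{lip} fails for these data. So does the estimate of \cite[Theorem 2.1]{Ad}, which controls $\n V$ in $L^1(\R_+;L^\infty)$.

\begin{rmq}
Theorem \ref{sharp} concerns the estimate, and does not assert that solutions blow up. We leave open the endpoint $p=p_*$, and the optimal exponent for $r<2$.
\end{rmq}

\section{A priori estimates for Theorem \ref{main}}

In this section all norms are taken on a bounded interval $[0,T]$, functions being extended by zero. The constants do not depend on $T$.

\subsection{High frequencies analysis}
Given vector fields $v=(v_i)$, we let $v\cdot\n$ act as $v_i\cdot\n$ on functions with values in $E_i$.

\begin{propo}\label{high}
There is $J\ge0$ such that, for $\sigma'\in\{\sigma,\sigma+1\}$, the solutions of
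$\pt V+\cL V+(v\cdot\n V^{1,h},0)=F$ satisfy
\[
\cH_{\sigma'}(V)\lesssim\|V_0^1\|^h_{B^{\sigma'}}+\|V^2_0\|^h_{B^{\sigma'-1}}+\|F^1\|^h_{L^1B^{\sigma'}}+\|F^2\|^h_{L^1B^{\sigma'-1}}+\int_0^T\|(v,\n v)\|_{B^\sigma}\|V^{1,h}\|_{B^{\sigma'}}dt .
\]
\end{propo}

\begin{proof}
The parabolic mode is $W=V^2+KV^1$, where $K=iM_{22}(D)^{-1}A_{21}(D)$ has order $-1$. We have
\begin{gather*}
\pt W+M_{22}(D)W=F^2-iA_{22}(D)V^2+K\pt V^1,\\
\pt V^1+iA_{11}(D)V^1+v\cdot\n V^{1,h}+B(D)V^1=F^1-iA_{12}(D)W .
\end{gather*}
Let $j>J$, and write $|\cdot|_\varrho$ for the norm of $L^\varrho L^p$. The constants in Steps 1 and 2 do not depend on $J$ or $p$.

\emph{Step 1: estimate for $W$.} We apply \eqref{heat}, and express $\pt V^1$ by the equation:
\[
|W_j|_\infty+4^j|W_j|_1\lesssim\|W_j(0)\|_{L^p}+|F_j^2|_1+2^j|V_j^2|_1+|V^1_j|_1+2^{-j}|F^1_j|_1+2^{-j}|\Dj(v\cdot\n V^{1,h})|_1 .
\]

\emph{Step 2: estimate for $V^1$.} By (\textbf{A4}), the component $z$ of $V^1_j$ in $E_i$ solves
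\[
\pt z+(\bar v_i+v_i)\cdot\n z+B(D)z=h,
\]
where $\bar v_i$ is constant and $h$ is the component of $F_j^1-iA_{12}(D)W_j+[v\cdot\n,\Dj]V^{1,h}$. By \eqref{Bdecay} and Lemma \ref{semi}, $e^{-tB(D)}$ acts on $z$ by convolution with $2^{jd}k_t(2^j\cdot)$, where $e^{ct}k_t$ is bounded in the Schwartz class. The mean value theorem then gives
\[
\|[v_i\cdot\n,2^{jd}k_t(2^j\cdot)*{}]z\|_{L^p}\lesssim e^{-ct}\|\n v\|_{L^\infty}\|z\|_{L^p}.
\]
For fixed $t$, the $L^p$ transport estimate for $t'\mapsto e^{-(t-t')B(D)}z(t')$ yields
\[
\|z(t)\|_{L^p}\lesssim e^{-ct}\|z(0)\|_{L^p}+\int_0^te^{-c(t-t')}\bigl(\|h\|_{L^p}+\|\n v\|_{L^\infty}\|z\|_{L^p}\bigr)dt' .
\]

\emph{Step 3: closing the estimates.} Let $n_j=2^j(|V^1_j|_\infty+|V^1_j|_1)+|W_j|_\infty+4^j|W_j|_1$. Replacing $W$ by $V^2$ gives an equivalent quantity. We bound $n_j$ by Step 2, using Step 1 for the term $4^j|W_j|_1$ which comes from $h$. The terms $2^j|V_j^2|_1+|V_j^1|_1$ are $O(2^{-J}n_j)$, and are absorbed if $J$ is large. We multiply by $2^{j(\sigma'-1)}$, sum over $j>J$, and use \eqref{comm}. The last term of Step 1 is handled by writing $v\cdot\n z=\dv(vz)-z\dv v$, since $B^\sigma$ is an algebra and $\sigma'-1\le\sigma$.
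\end{proof}

From now on $J$ is fixed and constants may depend on it. Let $V$ solve \eqref{V}, with $\cY=\cY(V)$ small. By interpolation,
\[
\|V\|_{\tL^\infty B^\sigma}+\|\n V\|_{\tL^2B^\sigma}+\|(\n^2V^\ell,\n^2V^2,\n V^h)\|_{L^1B^\sigma}\lesssim\cY .
\]
Hence, for smooth $g$ with $g(0)=0$, the Leibniz rule and the algebra property give
\begin{equation}\label{prod}
\|g(V)\n V^h\|_{L^1B^\sigma}+\|g(V)\n(V^\ell,V^2)\|_{L^1B^{\sigma+1}}+\|\mathsf q(V,\n V)\|_{L^1B^\sigma}\lesssim\cY^2 .
\end{equation}
Apply Proposition \ref{high} with $v\cdot\n=\sum(A_{11}^\alpha(V)-A^\alpha_{11}(0))\partial_\alpha$. Then $F^1$ consists of terms $g(V)\n(V^{1,\ell},V^2)$, and $F^2$ of terms $g(V)\n V$, $\n(g(V)\n V^2)$ and $\mathsf q$. Since $V_0^1=Z_0^1$ and $\|V_0\|_{B^\sigma}\lesssim\|Z_0\|_{B^\sigma}\lesssim\cE_0$, we get
\begin{equation}\label{H}
\cH_{\sigma+1}(V)\lesssim\cE_0+\cY^2 .
\end{equation}
The difference $Z-V$ is quadratic in $V$, and its gradient has the form $g(V)\n V$. Therefore
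\begin{equation}\label{conv}
\|Z-V\|_{\tL^\infty B^\sigma\cap\tL^2B^{\sigma+1}}+\|Z-V\|^\ell_{L^1B^{\sigma+2}}+\|Z-V\|^h_{L^1B^{\sigma+1}}\lesssim\cY^2 .
\end{equation}
In particular, $\|(Z^h,\n Z^h)\|_{L^1L^p\cap L^2L^p}\lesssim\cY$.

\subsection{Low frequencies analysis}
All dyadic indices in this subsection are at most $J$. Let $\omega_j(x)=2^{jd}(1+2^j|x|)^{-4d}$. If $\gamma>0$, let $\mathscr C$ be the set of $c\in\R^d$ such that $c\cdot\xi$ is an eigenvalue of $A(\xi)$ for all $\xi$. If $\gamma=0$, let $\mathscr C=\emptyset$. The source terms are measured by
\[
\|F\|_{N_j}=2^{js}[F]_{j,L^1L^2}+2^{j(\sigma-1)}\sum_{c\in\mathscr C}\sum_{I\in\sI_j}[\omega_j*H_{I,c}F]_{j,\cM},\qquad H_{I,c}F(x)=\int_I|F(t,x+ct)|\,dt .
\]
We also set $\|u\|_{*,j}=\sup_{I\in\sI_j,Q\in\sQ_j}\|u\|_{L^2(I;L^\infty(Q))}$. We shall use four elementary facts.
\begin{enumerate}
\item[(i)] The norms $X_j$, $N_j$ and $\|\cdot\|_{*,j}$ are monotone in $|u|$. Space translations act on them with uniform bounds, hence so do convolutions with kernels bounded in $L^1(\R^d)$.
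\item[(ii)] For $I\in\sI_j$ and $c\in\mathscr C$, each set $Q\pm cI$ with $Q\in\sQ_j$ meets $O(1)$ cubes of $\sQ_j$, and each cube meets $O(1)$ of these sets.
\item[(iii)] We have $\|u\|_{*,k}\le\|u\|_{*,l}$ for $l\le k$. By comparing consecutive scales, we find $C_0$ such that $\|u\|_{X_k}\le2^{C_0|k-l|}\|u\|_{X_l}$ and $\|u\|_{N_k}\le2^{C_0|k-l|}\|u\|_{N_l}$.
\item[(iv)] If $u$ has spectrum in $\{|\xi|\lesssim2^j\}$, then $|u|\lesssim\omega_j*|u|$, and Lemma \ref{loc} gives
\begin{equation}\label{bern}
[u]_{j,L^2L^\infty}+2^{j(\sigma-1+\gamma+2/\varrho)}\|u\|_{L^\varrho L^p}\lesssim\|u\|_{X_j},\qquad1\le\varrho\le\infty .
\end{equation}
\end{enumerate}
A $1$-Lipschitz curve meets $O(1)$ cubes of $\sQ_j$ during each $I\in\sI_j$. So, for $u$ as in (iv),
\begin{equation}\label{curve}
\int|\n u(t,x(t))|\,dt\lesssim2^{-j}[\n u]_{j,L^2L^\infty}\lesssim\|u\|_{X_j}.
\end{equation}

\begin{propo}\label{lin}
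If $\pt u+\cL u=F$, then $\|u_j\|_{X_j}\lesssim\|u_j(0)\|_{D_j}+\|F_j\|_{N_j}$.
\end{propo}

\begin{proof}
Let $G(t)=e^{-t\cL}\psi(2^{-j}D)$, where $\psi$ is an annular cutoff with $\psi(2^{-j}D)\Dj=\Dj$. We estimate $\int_0^tG(t-t')F_j(t')dt'$. The data are treated in the same way, as a source concentrated at $t'=0$. Write $\langle Q,Q'\rangle=1+\dist(Q,Q')/R_j$, and likewise for intervals.

\emph{Step 1: energy estimate on cubes.} By \eqref{SK} and \eqref{duh}, the derivatives of order $n$ of the symbol of $G(t)$ are $O((t+2^{-j})^ne^{-ct/R_j})$, hence $O(R_j^ne^{-c't/R_j})$. Lemma \ref{off} gives, for $q\ge2$ and all $N$,
\begin{equation}\label{offd}
\|1_QG(t)1_{Q'}\|_{L^2\to L^q}\lesssim2^{jd(\frac12-\frac1q)}e^{-c't/R_j}\langle Q,Q'\rangle^{-N}.
\end{equation}
We split $F_j$ over the boxes $I'\times Q'$ and use Young's inequality for sequences. With $q=2$ and $q=p$, we obtain
\[
[u_j]_{j,L^\infty L^2}\lesssim[F_j]_{j,L^1L^2},\qquad2^{j\sigma}[u_j]_{j,L^2\cM}\lesssim2^{j(\frac d2-1)}[F_j]_{j,L^1L^2}.
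\]
This proves the proposition if $\gamma=0$, or if $j$ is bounded below. It remains to bound $[u_j]_{j,L^2\cM}$ when $\gamma>0$ and $2^j$ is small.

\emph{Step 2: separation of the modes.} Write $\xi=\varrho e$ with $|e|=1$, so that $\cL(\xi)=\varrho(iA(e)+\varrho M(e))$. Let $\lambda$ be an eigenvalue of $A$. For small $\varrho$, let $\Pi_\lambda(\varrho,e)$ be the Riesz projector of $iA(e)+\varrho M(e)$ on the eigenvalues close to $i\lambda(e)$. It is smooth by $(\mathbf D_r)$. Since $A(e)$ is diagonalizable,
\[
\bigl(iA(e)+\varrho M(e)-i\lambda(e)\bigr)\Pi_\lambda=\varrho B_\lambda(\varrho,e)
\]
with $B_\lambda$ smooth. Setting $B'_\lambda=B_\lambda+\mathrm{Id}-\Pi_\lambda$, we have $e^{-t\cL(\xi)}\Pi_\lambda=e^{-it\lambda(\xi)}e^{-t\varrho^2B'_\lambda}\Pi_\lambda$, and \eqref{SK} gives $|e^{-\tau B_\lambda'}|\lesssim e^{-c\tau}$. By Lemma \ref{semi} and scaling,
\[
G(t)=\sum_\lambda G_\lambda(t),\qquad G_\lambda(t)f=b_{\lambda,t}*e^{-it\lambda(D)}\psi(2^{-j}D)f,\qquad|b_{\lambda,t}|\lesssim e^{-c't/R_j}\omega_j .
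\]
Each $G_\lambda$ obeys the symbol bounds of Step 1, hence \eqref{offd}.

\emph{Step 3: curved modes.} Suppose that $\lambda$ is not linear. Fix $t'\in I'$ and $f$ supported in $Q'$ with $\|f\|_{L^2}=1$, and let
\[
\mathsf n=2^{j\sigma}\|1_QG_\lambda(t-t')f\|_{L^2(I\cap\{t>t'\};\cM)} .
\]
Pick an admissible $\gamma'>\gamma$. Lemma \ref{str} with $\Lambda=2^{-j}$ gives, after scaling, $\mathsf n\lesssim2^{j(d/2-1+\gamma')}$. On the other hand, \eqref{offd} gives $\mathsf n\lesssim2^{j(d/2-1)}(\langle I,I'\rangle\langle Q,Q'\rangle)^{-N}$ for all $N$. The geometric mean with weights $\gamma/\gamma'$ and $1-\gamma/\gamma'$ yields
\[
\mathsf n\lesssim2^{js}\bigl(\langle I,I'\rangle\langle Q,Q'\rangle\bigr)^{-2d}.
\]
By the inequalities of Minkowski and Young, this mode contributes $O(2^{js}[F_j]_{j,L^1L^2})$.

\emph{Step 4: flat modes.} If $\lambda(\xi)=c\cdot\xi$, then $e^{-it\lambda(D)}$ is a translation. The corresponding part $w$ of $u_j$ satisfies, for $t\in I$,
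\[
|w(t,x+ct)|\lesssim h_I(x):=\sum_{I'}\langle I,I'\rangle^{-2}\,\omega_j*H_{I',c}F_j(x).
\]
By (ii), $2^{j\sigma}[w]_{j,L^2\cM}\lesssim2^{j(\sigma-1)}\sum_I[h_I]_{j,\cM}\lesssim\|F_j\|_{N_j}$.
\end{proof}

\begin{lem}\label{bil}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\|F_j\|_{N_j}\lesssim2^{j(\beta-1)}\|F\|_{L^1L^{p/2}}$, $\ \|f_j\|_{D_j}\lesssim2^{j(\beta-1)}\|f\|_{L^{p/2}}$, and $\|F\|_{N_j}\le C_j\|F\|_{L^1L^p}$.
\item[(b)] $\|uv\|_{N_k}\lesssim2^{-k}\|u\|_{*,k}\|v\|_{X_k}$.
\item[(c)] If $j\le k$ and $u$ has spectrum in $\{|\xi|\lesssim2^k\}$, then $\|uv\|_{N_j}\lesssim2^{-j}2^{\beta(j-k)}\|u\|_{X_k}\|v\|_{X_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (i), (ii) and Minkowski's inequality,
\[
\|F\|_{N_j}\lesssim2^{js}[F]_{j,L^1L^2}+2^{j(\sigma-1)}[F]_{j,L^1\cM}\le\int\|F(t)\|_{D_j}\,dt .
\]
The first inequality and H\"older's inequality on each box give (b). For (a), we use $[f_j]_{j,L^2}\lesssim R_j^\theta\|f\|_{L^{p/2}}$, $\|f_j\|_{L^p}\lesssim2^{j\sigma}\|f\|_{L^{p/2}}$ and $\beta-1=\min(2\sigma-1,s-2\theta)$.

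To prove (c), we split each interval of $\sI_j$ into intervals $I\in\sI_k$. A cube $Q\in\sQ_j$ contains $4^{d(k-j)}$ cubes $Q'\in\sQ_k$, so
\[
\|uv\|_{L^1(I;L^2(Q))}\le2^{-k}\|uv\|_{L^2(I\times Q)}\le2^{-k}4^{\theta(k-j)}\Bigl(\sum_{Q'\subset Q}\|uv\|_{L^2(I\times Q')}^{p/2}\Bigr)^{2/p}.
\]
With H\"older's inequality and \eqref{bern}, this gives
\[
2^{js}[uv]_{j,L^1L^2}\le2^{js-k}4^{\theta(k-j)}[u]_{k,L^2L^\infty}[v]_{k,L^\infty L^2}\lesssim2^{-j}2^{(s+1-2\theta)(j-k)}\|u\|_{X_k}\|v\|_{X_k}.
\]
For the other part of the norm, let $\cM_1$ be as in Lemma \ref{loc}, and let $h=H_{I,c}(uv)$ with $I\in\sI_k$. That lemma gives
\[
[\omega_j*h]_{j,\cM}\lesssim2^{j\sigma}[h]_{j,\cM_1}\lesssim2^{j\sigma}\Bigl(\sum_{Q'\in\sQ_k}\|1_{Q'}h\|_{\cM_1}^{p/2}\Bigr)^{2/p}.
\]
Now $\|uv\|_{\cM_1}\le\|u\|_\cM\|v\|_\cM$. Using (ii) and summing over $I$, we bound this part by
\[
2^{j(2\sigma-1)}[u]_{k,L^2\cM}[v]_{k,L^2\cM}\le2^{-j}2^{2\sigma(j-k)}\|u\|_{X_k}\|v\|_{X_k}.\qedhere
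\]
\end{proof}

\begin{propo}\label{nonlin}
Let $F(Z)=g(Z)\,\partial^\alpha z\,\partial^{\alpha'}z'$, where $z,z'$ are components of $Z$, $|\alpha|,|\alpha'|\le1$, and $g$ is bounded together with all its derivatives. Assume that $\cX=\cX(Z)\le1$, and set
\[
b=|\alpha|+|\alpha'|,\qquad\bZ=(Z,\partial^\alpha Z,\partial^{\alpha'}Z),\qquad\mathsf h=\|\bZ^h\|_{L^1L^p\cap L^2L^p}.
\]
Then $F(Z)=F'+F''$ with
\begin{equation}\label{F}
\sum_{j\le J}2^j\|\Dj F'\|_{N_j}\lesssim\cX(\cX+\mathsf h),\qquad\|F''\|_{L^1L^{p/2}}\lesssim\mathsf h^2 .
\end{equation}
If $b\ge1$ and $\beta>1$, the factor $2^j$ may be removed. If $b=0$ and $|Z|\le1$, then
\begin{equation}\label{F2}
|F''-g(0)z^hz'^h|\lesssim\|Z\|_{L^\infty}|Z^h|^2 .
\end{equation}
\end{propo}

\begin{proof}
Write $F(Z)=\cF(\bZ)$, and note that $\n\cF(0)=0$. We take
\[
F'=F(Z^\ell)+\n\cF(\bZ^\ell)\cdot\bZ^h .
\]
By \eqref{bern}, $\|\bZ^\ell\|_{\tL^\infty B^\sigma}\lesssim\cX\le1$. Expanding the product and using the boundedness of $g$, we get $|F''|\lesssim|\bZ^h|^2$. Taylor's formula gives \eqref{F2}.

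\emph{Step 1: the term linear in $\bZ^h$.} The function $\pi=\n\cF(\bZ^\ell)$ is $O(\cX)$ in $L^\infty B^\sigma$. For $j>J-5$ we use $\|\pi\cdot\bZ^h\|_{L^1L^p}\lesssim\cX\mathsf h$. For $j\le J-5$ we may replace $\pi$ by $(\mathrm{Id}-\dot S_{J-3})\pi$, which is $O(\cX)$ in $L^\infty L^p$. The product is then $O(\cX\mathsf h)$ in $L^1L^{p/2}$. In both cases Lemma \ref{bil}(a) gives the required bound.

\emph{Step 2: the term $F(Z^\ell)$.} We use Meyer's telescoping series. Fix $k<J$, and for $l\le k$ set
\[
y_l=(Z_l,\,2^{-k|\alpha|}\partial^\alpha Z_l,\,2^{-k|\alpha'|}\partial^{\alpha'}Z_l),\qquad x_l=\|Z_l\|_{X_l}.
\]
Then
\[
F(\dot S_{k+1}Z)-F(\dot S_kZ)=2^{kb}\,\pi_k\cdot y_k,\qquad\pi_k=\int_0^1\n\cF\Bigl(\sum_{l<k}y_l+\tau y_k\Bigr)d\tau,
\]
and $F(Z^\ell)$ is the sum of these terms over $k<J$. For every $n\ge0$,
\begin{equation}\label{pik}
|\n^n\pi_k|\lesssim\sum_{l\le k}2^{ln}\,\omega_l*|Z_l| .
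\end{equation}
For $n=0$ this follows from $\n\cF(0)=0$. For $n\ge1$, apply the chain rule and expand each differentiated factor into blocks. In each product, bound the factor of highest index $l$ by $|\n^{n'}y_l|\lesssim2^{ln'}\omega_l*|Z_l|$, and the others by $\sum_{l'\le l}\|\n^{n'}y_{l'}\|_{L^\infty}\lesssim2^{ln'}$.

Fix an integer $N\ge C_0+2$. By \eqref{pik}, (i), (iii) and (iv),
\[
\|\n^n\pi_k\|_{*,k}\lesssim2^{kn}\cX\quad(0\le n\le N),\qquad\|\n^N\pi_k\|_{X_k}\lesssim2^{kN}\cX .
\]
If $k<j+5$, then (iii), the Leibniz rule and Lemma \ref{bil}(b) give
\[
\|\Dj(\pi_k\cdot y_k)\|_{N_j}\lesssim2^{-jN}2^{C_0|j-k|}\|\n^N(\pi_k\cdot y_k)\|_{N_k}\lesssim2^{-j}2^{-|j-k|}\cX x_k .
\]
If $k\ge j+5$, we may replace $\pi_k$ by $\sum_{|k'-k|\le3}\dot\Delta_{k'}\pi_k$. The $X_k$ norm of this function is at most $C2^{-kN}\|\n^N\pi_k\|_{X_k}\lesssim\cX$. So Lemma \ref{bil}(c) gives
\[
\|\Dj(\pi_k\cdot y_k)\|_{N_j}\lesssim2^{-j}2^{\beta(j-k)}\cX x_k .
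\]
Since $\beta>0$ and $2^{kb}\lesssim1$, summing over $j$ and $k$ proves \eqref{F}. If $b\ge1$, then $2^{kb}\lesssim2^j2^{k-j}$, and the sum converges without the weight $2^j$ when $\beta>1$.
\end{proof}

We return to \eqref{V}. If $\kappa=0$, then $\pt Z+\cL Z$ is a sum of first derivatives of terms $F(Z)$ as above. If $\kappa=1$, there are also terms $F(Z)$ with $b\ge1$, and then $\beta>1$. Since $Z$ is small, the functions $g$ can be cut off outside a neighborhood of $0$. Propositions \ref{lin} and \ref{nonlin}, with Lemma \ref{bil}(a) for $F''$, yield
\begin{equation}\label{X}
\cX\lesssim\|Z_0\|_\cD+(\cX+\cY)^2 .
\end{equation}
By \eqref{bern} and \eqref{conv}, the low frequency part of $\cY$ is $O(\cX+\cY^2)$. Together with \eqref{H}, this shows that, as long as $\cX+\cY$ is small,
\begin{equation}\label{apriori}
\cX+\cY\le C\cE_0+C(\cX+\cY)^2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

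\subsection{Existence}

\emph{First step: approximate solutions.} Schwartz functions with compact spectrum in $\R^d\setminus\{0\}$ are dense for the norm $\cE_0$. Indeed, one can first truncate the dyadic sum, and on a fixed annulus the norm is dominated by that of $L^p$. Take such functions $Z_{0,n}\to Z_0$. Then $V_{0,n}=\Phi^{-1}(Z_{0,n})$ belongs to $H^k$ for all $k$.

We use the classical local theory \cite{Kaw,Se,ADloc}. For $k$ large, data in $H^k$ which are small in $L^\infty$ generate a maximal solution in $\mathcal C([0,T^*);H^k)$. This solution can be continued as long as it remains small in $L^\infty$ and
\begin{equation}\label{cont}
\int_0^T\bigl(\|\n V\|_{L^\infty}^2+\|\pt V\|_{L^\infty}\bigr)dt<\infty .
\end{equation}
(The inequalities of G\aa rding and Moser show that the $H^k$ energy $E_k$ built with $S^0$ obeys $E_k'+c\|\n V^2\|_{H^k}^2\lesssim(1+\|\n V\|^2_{L^\infty}+\|\pt V\|_{L^\infty})E_k$.) Let $V_n$ be the solution with data $V_{0,n}$.

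\emph{Second step: uniform estimates.} For $T<T^*$, the quantity $\cY(V_n)$ is finite. So is $\cX(Z_n)$, by Proposition \ref{lin} and Lemma \ref{bil}(a), because all the terms $F(Z_n)$ lie in $L^1(0,T;L^{p/2})$. By dominated convergence, $\cX+\cY$ is continuous in $T$, and its limit as $T\to0$ is $O(\cE_0)$. If $c_0$ is small, \eqref{apriori} therefore gives $\cX+\cY\le C\cE_0$ on $[0,T^*)$. This bound controls \eqref{cont} on bounded intervals, so $T^*=\infty$.

\emph{Third step: convergence.} On bounded time intervals, $V_n$ is bounded in $L^2(B^\sigma\cap B^{\sigma+1})$ and $\pt V_n$ in $L^1L^\infty$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, a subsequence converges in $L^2_{\rm loc}(\R_+;W^{1,p}_{\rm loc})$. As $V_n$ is bounded in $L^\infty$, the limit solves \eqref{V} with data $V_0$. It inherits the bounds by Fatou's lemma. Each dyadic block is continuous in time with values in $L^p$, so the bound in $\tL^\infty B^\sigma$ gives $V\in\mathcal C(\R_+;B^\sigma)$.

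Finally, $|\n V|\lesssim|\n Z|$, so \eqref{lip} follows from \eqref{curve} and $\|\n Z^h\|_{L^1L^\infty}\lesssim\cY$.

\subsection{Uniqueness}
Let $\widetilde V$ be another solution, and $\delta V=\widetilde V-V$. By continuity and translation in time, it suffices to show that $\delta V=0$ on some interval $[0,T]$. Set
\begin{align*}
\Theta&=\|\delta V\|_{\tL^\infty B^\sigma}+\|\n\delta V^2\|_{\tL^2B^\sigma},\\
\varepsilon&=T^{1/2}+\|(V,\widetilde V)\|_{\tL^\infty B^\sigma}+\|\n(V,\widetilde V)\|_{\tL^2B^\sigma}+\|\n^2(V^2,\widetilde V^2)\|_{L^1B^\sigma}.
\end{align*}
For small $T$ we have $\varepsilon\le Cc_0$. Below, $g$ denotes various smooth functions of $(V,\widetilde V)$.

By (\textbf{A4}), the components of $\delta V^1$ solve transport equations with sources $g\,\delta V\,\n\widetilde V$ and $g\n\delta V^2$. Using \eqref{comm}, we get $\|\delta V^1\|_{\tL^\infty B^\sigma}\lesssim\varepsilon\Theta$.

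By \eqref{heat}, the rest of $\Theta$ is controlled by the norm of $(\pt+M_{22}(D))\delta V^2$ in $L^1B^\sigma+\tL^2B^{\sigma-1}$. This function is a sum of terms
\[
\dv\bigl((M(V)-M(0))\n\delta V^2+g\,\delta V\,\n\widetilde V^2\bigr),\quad g\,\delta V\,\n\widetilde V,\quad g\,\delta V\,\n\widetilde V\,\n\widetilde V,\quad h\n\delta V^2,\quad h\n\delta V^1,
\]
where $h=g$ or $h=g\n(V,\widetilde V)$. The first four are $O(\varepsilon\Theta)$ because $B^\sigma$ is an algebra.

Consider the last one. If $\kappa=1$, then $p<2d$, and $h\n\delta V^1$ is $O(\varepsilon\Theta)$ in $\tL^2B^{\sigma-1}$ by \eqref{law}. If $\kappa=0$, then by (\textbf C) the form $\mathsf q$ contains no product $\n V^1\n V^1$. So in this term $h=g$ or $h=g\n(V^2,\widetilde V^2)$, and $\|\n h\|_{L^1B^\sigma}\lesssim\varepsilon$. We then write $h\n\delta V^1=\n(h\,\delta V^1)-\delta V^1\n h$, which is again $O(\varepsilon\Theta)$.

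Thus $\Theta\lesssim c_0\Theta$, and $\Theta=0$. \qed

\section{Proof of Theorem \ref{sharp}}

We choose an oscillating flow whose quadratic interactions emit sound, as in Lighthill's theory \cite{Li}, and arrange for this sound to focus at the origin. In the variables $Z=(a,m)$, System \eqref{NS} reads
\begin{equation}\label{NSm}
\pt a+\dv m=0,\qquad\pt m-\cA m+\n a=-\dv\frac{m\otimes m}{1+a}-\n(g(a)a^2)-\cA\frac{am}{1+a},
\end{equation}
with $g$ smooth. The right-hand side consists of derivatives of terms covered by Proposition \ref{nonlin} with $b=0$.

Let $\eta>0$ be small, and define $q\in(4,p_*)$ by $2d/q=2d/p_*+\eta$. We use the previous sections in the conserved variables, with $q$ in place of $p$, and with $\gamma$ chosen so that $\beta>\kappa$.

\emph{Step 1: the data.} Fix $N=2^{J+4}$ and a nonzero real function $\chi\in\mathcal C_c^\infty(\{x_2>0\})$. Set
\[
\varepsilon=L^{-\frac{2d}{p_*}-4\eta},\qquad\phi(x)=\chi\Bigl(\frac x{L^2}\Bigr)\cos\frac{|x|}{2L},\qquad\psi=\varepsilon\phi\cos(Nx_1),\qquad(a_0,u_0)=(\kappa\psi,\psi e_2).
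\]
Then $m_0=(\psi+\kappa\psi^2)e_2$ and $\psi^2=\frac12\varepsilon^2\phi^2(1+\cos2Nx_1)$. For $1\le\varrho\le\infty$ we have
\begin{equation}\label{phi}
\|\partial^\alpha(\phi,\phi^2)\|_{L^\varrho}\lesssim L^{2d/\varrho-|\alpha|}.
\end{equation}
Hence the Fourier transforms of $\psi$ and $\phi^2\cos2Nx_1$ are $O(L^{-\infty})$ on $\{|\xi|\le N/2\}$. It follows that
\begin{equation}\label{NL}
\mathcal N_L\lesssim\varepsilon L^{2d/p}\le L^{-c_1},\qquad c_1=\frac{2d}{p_*}-\frac{2d}p>0 .
\end{equation}
Let $\delta=\varepsilon L^{2d/q}=L^{-3\eta}$. Lemma \ref{bil}(a) gives $\|Z_0\|_\cD\lesssim\kappa\|\psi^2\|_{L^{q/2}}+O(L^{-\infty})\lesssim\delta^2$, and $\cE_0\lesssim\delta$. By Section 4 and \eqref{X}, the solution is global and smooth, with
\begin{equation}\label{sizes}
\cY\lesssim\delta,\qquad\cX\lesssim\delta^2 .
\end{equation}

\emph{Step 2: the high frequencies when $\kappa=0$.} Let $V^\flat=(0,e^{-\mu N^2t}u_0)$. Every term of $(\pt+\cL)V^\flat$ contains a derivative of $\phi$. So this function is $O(\delta/L)=O(\delta^2)$ in $L^1W^{n,q}$ for all $n$. By \eqref{prod}, $\|(\pt+\cL)V\|^h_{L^1B^\sigma}\lesssim\delta^2$. Proposition \ref{high} with $v=0$ gives $\cH_\sigma(V-V^\flat)\lesssim\delta^2$. The low frequencies of $V^\flat$ are $O(L^{-\infty})$. With \eqref{conv} and \eqref{sizes}, we obtain
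\begin{equation}\label{flat}
\|Z^h-V^\flat\|_{L^2L^q}\lesssim\delta^2 .
\end{equation}

\emph{Step 3: the low frequencies.} Let $Z^\sharp=(a^\sharp,m^\sharp)$ solve
\[
(\pt+\cL)Z^\sharp=\Bigl(0,\ -\tfrac{1-\kappa}2\,\varepsilon^2e^{-2\mu N^2t}\,\partial_2(\phi^2)\,e_2\Bigr),\qquad Z^\sharp(0)=\Bigl(0,\ \tfrac\kappa2\,\varepsilon^2\phi^2e_2\Bigr).
\]
Choose $k$ with $2^k\simeq L^{-1/2}$. We apply Proposition \ref{lin} to $Z-Z^\sharp$, and sum over $j<k$.

The data contribute $O(L^{-\infty})$. The parts $F'$ of the nonlinear terms contribute $O(\cX(\cX+\cY))=O(\delta^3)$. If $\kappa=1$, the parts $F''$ contribute $O(2^{k\beta}\delta^2)$ by Lemma \ref{bil}(a). This is $O(\delta^3)$, since $\beta>1$ and $\eta$ is small.

If $\kappa=0$, then by \eqref{F2} and \eqref{flat} each $F''$ equals the corresponding quadratic expression in $V^\flat$, up to $O(\delta^3)$ in $L^1L^{q/2}$. The only nonzero expression comes from $m\otimes m$, and equals $e^{-2\mu N^2t}\psi^2e_2\otimes e_2$. Its contribution cancels that of the source of $Z^\sharp$, up to $O(L^{-\infty})$.

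In both cases \eqref{curve} gives
\begin{equation}\label{err}
\int_0^\infty|\n\dot S_k(a-a^\sharp)(t,0)|\,dt\lesssim\delta^3=L^{-9\eta}.
\end{equation}

\emph{Step 4: focusing.} Let $\tau=1/L$ and $w=\int_0^\infty e^{i\tau t}\dot S_ka^\sharp\,dt$. The integral converges uniformly, by \eqref{SK} and $d\ge3$. Eliminating $m^\sharp$, we find
\[
(\Delta+\zeta^2)w=c_L\,\varepsilon^2\dot S_k\partial_2^{2-\kappa}(\phi^2),\qquad\zeta=\frac{\tau}{\sqrt{1-i\nu\tau}}=\tau+\frac{i\nu}2\tau^2+O(\tau^3),
\]
where $c_L$ has a nonzero limit. The integrable fundamental solution of $\Delta+\zeta^2$ is
\[
\Gamma(x)=c_d\,(\zeta/|x|)^{d/2-1}H^{(1)}_{d/2-1}(\zeta|x|),
\]
and $\|\Gamma\|_{L^1}$ is at most a power of $L$. Let $n=3-\kappa$. By \eqref{phi}, $\|(\mathrm{Id}-\dot S_k)\partial_2^n\phi^2\|_{L^\infty}=O(L^{-\infty})$. Hence
\[
|\partial_2w(0)|=|c_L|\,\varepsilon^2\Bigl|\int\partial_2^n\Gamma\,\phi^2\,dx\Bigr|+O(L^{-\infty}).
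\]
The asymptotics of the Hankel functions give, uniformly for $y\in\operatorname{supp}\chi$,
\[
\partial_2^n\Gamma(L^2y)=c\,L^{-\frac{d-3}2-n-(d-1)}\Bigl(\frac{y_2}{|y|}\Bigr)^n|y|^{-\frac{d-1}2}e^{-\nu|y|/2}e^{iL|y|}\bigl(1+O(L^{-1})\bigr),\qquad c\ne0 .
\]
Moreover $4e^{iL|y|}\phi^2(L^2y)=\chi^2(y)(1+2e^{iL|y|}+e^{2iL|y|})$. The two oscillating terms are negligible by the Riemann--Lebesgue lemma, and $y_2>0$ on the support of $\chi$. Since $dx=L^{2d}dy$, we get
\[
\int_0^\infty|\n\dot S_ka^\sharp(t,0)|\,dt\ge|\partial_2w(0)|\gtrsim\varepsilon^2L^{\frac{d-1}2+\kappa}=\varepsilon^2L^{4d/p_*}=L^{-8\eta}.
\]
By \eqref{err} and $\dot S_ka=\dot S_ka^\ell$, it follows that $\sup_x\int_0^\infty|\n a^\ell(t,x)|\,dt\gtrsim L^{-8\eta}$. In view of \eqref{NL}, it suffices to take $8\eta<\vartheta c_1$. \qed

\section{Application to compressible viscous gases}

\subsection{Heat-conductive gases}
Consider the Navier--Stokes--Fourier system for the density $\rho$, the velocity $u$ and the temperature $\mathsf T$, near a state $(\bar\rho,0,\overline{\mathsf T})$ with $\bar\rho,\overline{\mathsf T}>0$. Assume that the pressure $P$ and the internal energy $e$ satisfy Gibbs' relation, $P_\rho>0$ and $e_{\mathsf T}>0$. Assume also that the viscosities $\mu,\nu$ and the heat conductivity are smooth positive functions of $(\rho,\mathsf T)$.

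Then (\textbf{A1})--(\textbf{A3}) and (SK) hold, see \cite[Section 6]{Ad}, and (\textbf{A4}) holds because $n_1=1$. The conservation of mass, momentum and total energy gives (\textbf C). The eigenvalues of $A(\xi)$ are $0$ and $\pm c|\xi|$, where $c$ is the sound speed. So $(\mathbf D_r)$ holds with $r=\min(2,d-1)$, and we obtain the following result.

\begin{thm}
The conclusions of Theorem \ref{main} hold for the Navier--Stokes--Fourier system in each of the following cases:
\begin{enumerate}
\item $Z=(\rho-\bar\rho,u,\mathsf T-\overline{\mathsf T})$, $d\ge3$ and $2\le p<\frac{8d}{d+1}$;
\item $Z$ is the normalized perturbation of $(\rho,\rho u,\rho e+\frac12\rho|u|^2)$, and either $d\ge3$ and $2\le p<\frac{8d}{d-1}$, or $d=2$ and $2\le p<\frac{32}3$.
\end{enumerate}
\end{thm}

\subsection{Barotropic flows with critical regularity}
Let $\cY'$ be defined as $\cY$, with $\cH_\sigma$ in place of $\cH_{\sigma+1}$.

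\begin{thm}\label{crit}
Let $d\ge3$, $2\le p<\min(2d,\frac{8d}{d-1})$, and let $\gamma$ be admissible for $\kappa=0$ and $r=2$. If
\[
\cE_0':=\|(a_0,m_0)\|_\cD+\|a_0\|_{\dot B^{d/p}_{p,1}}+\|u_0\|_{\dot B^{d/p-1}_{p,1}}
\]
is small enough, then \eqref{NS} has a unique global solution with
\begin{equation}\label{class}
a\in\mathcal C(\R_+;B^\sigma),\qquad u\in\mathcal C(\R_+;B^{\sigma-1})\cap L^1_{\rm loc}(\R_+;B^{\sigma+1}),\qquad\inf\rho>0 .
\end{equation}
It satisfies $\cX(a,m)+\cY'(a,u)\lesssim\cE_0'$.
\end{thm}

\begin{proof}
\emph{Step 1: a priori estimate.} The quantity $\cY'$ controls $(a,u^\ell)$ in $\tL^\infty B^\sigma$, $u^h$ in $\tL^\infty B^{\sigma-1}$, $(V^h,\n V^\ell)$ in $\tL^2B^\sigma$, and $(V^h,\n u^h,\n^2V^\ell)$ in $L^1B^\sigma$. We apply Proposition \ref{high} with $\sigma'=\sigma$, $v=u$ and
\[
F^1=-u\cdot\n a^\ell-a\dv u,\qquad F^2=-u\cdot\n u-g_1(a)\cA u-g_2(a)\n a,\qquad g_1(0)=g_2(0)=0 .
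\]
After splitting the factors, the terms are $O(\cY'^2)$ in the following spaces:
\begin{itemize}
\item in $L^1B^{\sigma+1}$, the terms $g(V^\ell)\n V^\ell$, as in \eqref{prod};
\item in $L^1B^\sigma$, the terms $V^h\n V^\ell$, $(g_2(a)-g_2(a^\ell))\n a^\ell$, $(a,u^\ell)\n u^h$ and $g_1(a)\cA u^\ell$;
\item in $L^1B^{\sigma-1}$, by \eqref{law}, the terms $u^h\cdot\n u^h$, $g_1(a)\cA u^h$ and $g_2(a)\n a^h$, which occur only in $F^2$.
\end{itemize}
The integral in Proposition \ref{high} is also $O(\cY'^2)$, as $a^h\in(L^1\cap L^\infty)B^\sigma$. Hence $\cH_\sigma(V)\lesssim\cE_0'+\cY'^2$.

Next, $m-u=a^\ell u^\ell+(a^hu^\ell+au^h)$. The first term is $O(\cY'^2)$ in $\tL^\infty B^\sigma\cap L^1B^{\sigma+2}$, and the second in $\tL^\infty B^{\sigma-1}\cap L^1B^\sigma\cap\tL^2B^\sigma$. So $\|Z^h\|_{L^1L^p\cap L^2L^p}\lesssim\cY'$, and the low frequency part of $\cY'$ is $O(\cX+\cY'^2)$. In \eqref{NSm} the functions $g$ depend only on $a$, which is small. Thus \eqref{F} applies, and \eqref{apriori} holds with $\cY'$ and $\cE_0'$.

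\emph{Step 2: existence and uniqueness.} By \cite[Theorem 2]{Da}, for $1<p<2d$, data in $B^\sigma\times B^{\sigma-1}$ with $\inf\rho_0>0$ generate a unique local solution in the class \eqref{class}.

Suppose first that the spectrum of $Z_0$ avoids the origin. On a compact interval of existence, $\cY'$ is finite by the transport estimate, and $Z\in L^2B^\sigma$. If $Z\in L^2B^t$ with $0<t\le\sigma$, then the fluxes in \eqref{NSm} belong to $L^1B^t$ by \eqref{law}, so $Z^\ell\in L^\infty B^{t-1}$. After finitely many steps we get $Z\in L^2L^p$. Then $\cX$ is finite by Proposition \ref{lin} and Lemma \ref{bil}(a), and the continuity argument gives $\cX+\cY'\lesssim\cE_0'$.

If the lifespan $T^*$ were finite, the equations would give $\pt V\in L^1(0,T^*;B^{\sigma-1})$. Together with $a\in\tL^\infty B^\sigma$, this makes $V(t)$ converge in $B^\sigma\times B^{\sigma-1}$ as $t\to T^*$, and the solution could be continued. So it is global.

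In general, we apply this to the data $(\mathrm{Id}-\dot S_{-n})Z_0$, whose norms are $O(\cE_0')$ by \eqref{law}. On bounded time intervals the solutions $Z_n$ are bounded in $L^2B^\sigma$, and $\pt Z_n$ in $L^1W^{-2,\infty}$. So a subsequence converges in $L^2_{\rm loc}$ to a solution of \eqref{NSm} with the same bounds. Again $\pt V\in L^1_{\rm loc}B^{\sigma-1}$, so this solution lies in the class \eqref{class}, where it is unique.
\end{proof}

\begin{rmq}
In \cite{CG} the low frequencies of $(a_0,m_0)$ are small in $\dot B^t_{q,1}$ with $t<\frac{3d}{2q}-\frac{d+1}2$. We may increase $p$ so that $\gamma$ can be taken close to $\frac12$, and then $t<s_q$ in \eqref{embed}. So for $d\ge3$ these data are covered by Theorem \ref{crit}. For $d\ge6$ and $\frac{8d}{d-1}<p<2d$, Theorem \ref{sharp} rules out any bound, linear in the norm of the data, which controls $\n a^\ell$ in $L^1(\R_+;L^\infty)$, as the bound of \cite{GSY} does.
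\end{rmq}

\appendix
\section{Some inequalities}

\begin{lem}\label{semi}
Let $\mathsf P(\xi)$ be a matrix with bounded derivatives of all orders on an open set, where $|e^{-t\mathsf P(\xi)}|\le Ce^{-ct}$. Then all the $\xi$-derivatives of $e^{-t\mathsf P}$ are $O(e^{-ct/2})$ there.
\end{lem}
\begin{proof}
Iterate the formula
\begin{equation}\label{duh}
\partial e^{-t\mathsf P}=-\int_0^te^{-(t-t')\mathsf P}\,(\partial\mathsf P)\,e^{-t'\mathsf P}\,dt' .\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{loc}
Let $\|f\|_{\cM_1}=\sup_{\mathsf B}|\mathsf B|^{\frac2p-1}\|f\|_{L^1(\mathsf B)}$, and let $j\le J$. For $Q\in\sQ_j$,
\[
\|1_Q(\omega_j*f)\|_{E'}\lesssim2^{jt}\sum_{Q'\in\sQ_j}\langle Q,Q'\rangle^{-2d}\|1_{Q'}f\|_E
\]
if $(E,E',t)$ is $(L^2,L^p,\frac d2-\sigma)$, $(\cM,L^\infty,\sigma)$ or $(\cM_1,\cM,\sigma)$. Moreover, for every $k$,
\[
\|f\|_{\cM_1}^{p/2}\lesssim\sum_{Q'\in\sQ_k}\|1_{Q'}f\|_{\cM_1}^{p/2}.
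\]
\end{lem}
\begin{proof}
Let $\omega_j'=2^{jd}(1+2^j|x|)^{-2d}$. Since $R_j\gtrsim2^{-j}$, we have $\omega_j\lesssim\langle Q,Q'\rangle^{-2d}\omega_j'$ on $Q-Q'$. So it suffices to show that $h=\omega_j'*|f|$ satisfies $\|h\|_{E'}\lesssim2^{jt}\|f\|_E$. The first case is Young's inequality. Summing over dyadic annuli gives $\|h\|_{L^\infty}\lesssim2^{j\sigma}\|f\|_\cM$ and $\|h\|_{L^\infty}\lesssim2^{2j\sigma}\|f\|_{\cM_1}$. The third case then follows from $\|h\|_\cM^2\le\|h\|_{L^\infty}\|h\|_{\cM_1}$.

For the last inequality, a ball of radius at most $R_k$ meets $O(1)$ cubes. A larger ball $\mathsf B$ meets $O(|\mathsf B|/|Q'|)$ cubes. We sum the bounds $\|f\|_{L^1(Q')}\lesssim|Q'|^{1-2/p}\|1_{Q'}f\|_{\cM_1}$ over them by H\"older's inequality.
\end{proof}

\begin{lem}\label{off}
If $g$ is supported in $\{|\xi|\lesssim2^j\}$ and $|\partial^\alpha g|\le C_\alpha R_j^{|\alpha|}$, then for $q\ge2$, $Q,Q'\in\sQ_j$ and all $N$, we have $\|1_Qg(D)1_{Q'}\|_{L^2\to L^q}\lesssim2^{jd(\frac12-\frac1q)}\langle Q,Q'\rangle^{-2N}$.
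\end{lem}
\begin{proof}
If $\delta=\dist(Q,Q')\le R_j$, this is Bernstein's inequality. Otherwise, let $k$ be the kernel of $g(D)$, and $k_1=|x|^{2N}k$. On $Q-Q'$ we have $k=\zeta k_1$, where $\zeta(x)=|x|^{-2N}\varphi(x/\delta)$ and $\varphi$ is a fixed annular cutoff. The function $\widehat k_1$ is $O(R_j^{2N})$ and is supported in $\{|\xi|\lesssim2^j\}$. So convolution with any modulation of $k_1$ maps $L^2$ to $L^q$ with norm $O(2^{jd(1/2-1/q)}R_j^{2N})$. We conclude by Fourier inversion, since $\|\widehat\zeta\|_{L^1}\lesssim\delta^{-2N}$.
\end{proof}

The next lemma is a Morrey version of the Strichartz estimate, proved by the usual $TT^*$ argument.

\begin{lem}\label{str}
Let $\psi\in\mathcal C_c^\infty$, and let $\lambda$ be real and smooth near $\operatorname{supp}\psi$, with Hessian of rank at least $r\in\{1,2\}$. If $0<\gamma<\min\bigl(\frac r4,\frac d2(\frac12-\frac1p)\bigr)$, then for every interval $I$ of length $\Lambda$,
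\[
\|e^{-it\lambda(D)}\psi(D)f\|_{L^2(I;\cM)}\lesssim\Lambda^{\frac12-\gamma}\|f\|_{L^2}.
\]
\end{lem}
\begin{proof}
After a partition of unity and a rotation, we may assume that $\psi$ has small support and that $\partial^2_{\xi'}\lambda$ is invertible there, where $\xi=(\xi',\xi'')\in\R^r\times\R^{d-r}$. By stationary phase in $\xi'$ and Plancherel's theorem in $x''$, the operator $e^{-it\lambda(D)}|\psi|^2(D)$ maps $L^1_{x'}L^2_{x''}$ to $L^\infty_{x'}L^2_{x''}$ with norm $O(|t|^{-r/2})$. So, for balls $\mathsf B,\mathsf B'$ of radius $K$,
\[
\|1_{\mathsf B}\,e^{-it\lambda(D)}|\psi|^2(D)\,1_{\mathsf B'}\|_{L^2\to L^2}\lesssim\min(1,K^2/|t|)^{r/2}\le(K^2/|t|)^{2\gamma}.
\]
Let $u=e^{-it\lambda(D)}\psi(D)f$, let $y(t)$ be measurable, and set $Tf=1_{\mathsf B(y(t),K)}u$. Since $2\gamma<1$, Schur's test on $I$ gives $\|TT^*\|\lesssim K^{4\gamma}\Lambda^{1-2\gamma}$. Hence
\[
\bigl\|\sup_y\|u\|_{L^2(\mathsf B(y,K))}\bigr\|_{L^2(I)}\lesssim K^{2\gamma}\Lambda^{\frac12-\gamma}\|f\|_{L^2}.
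\]
As $u$ has bounded spectrum, $\|u\|_{L^\infty}\lesssim\sup_y\|u\|_{L^2(\mathsf B(y,1))}$. Therefore
\[
\|u\|_\cM\lesssim\sum_{K=1,2,4,\dots}K^{\frac dp-\frac d2}\sup_y\|u\|_{L^2(\mathsf B(y,K))},
\]
and the resulting series converges because $2\gamma<\frac d2-\frac dp$.
\end{proof}

\section{Besov spaces}
We have used the following standard facts, for $2\le p<\infty$; see \cite[Chapter 2]{BCD}. The space $B^\sigma$ embeds in $L^\infty$, and
\begin{equation}\label{law}
\|uv\|_{B^t}\lesssim\|u\|_{B^\sigma}\|v\|_{B^t},\qquad-\sigma<t\le\sigma .
\end{equation}
The value $t=\sigma-1$ is allowed exactly when $p<2d$. If $g$ is smooth and $g(0)=0$, then $\|g(u)\|_{B^\sigma}\le C(\|u\|_{L^\infty})\|u\|_{B^\sigma}$. Both estimates extend to the spaces $\tL^\varrho B^t$, with H\"older's rule for the time exponents. By \cite[Lemma 2.100 and Remark 2.102]{BCD},
\begin{equation}\label{comm}
\sum_j2^{jt}\|[v\cdot\n,\Dj]z\|_{L^p}\lesssim\|\n v\|_{B^\sigma}\|z\|_{B^t},\qquad0<t\le\sigma+1 .
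\end{equation}
Finally, Lemma \ref{semi} and scaling give
\begin{equation}\label{heat}
\|e^{-tM_{22}(D)}z_j\|_{L^p}\lesssim e^{-c4^jt}\|z_j\|_{L^p}.
\end{equation}

\end{document}
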